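# The Igusa products and "the simplest" Lorentzian Kac–Moody algebras: a proof by counting zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gritsenko and Nikulin expanded the Igusa modular form of weight 35 as an infinite product and deduced automorphic corrections of three hyperbolic Kac–Moody algebras of rank 3. We give an elementary proof of their theorem, including the product for the form $\Delta_5$ from which they start. Each product lies in the same space of series of Jacobi forms as the corresponding modular form, and a count of zeros shows that this space has dimension at most one. We use no analytic continuation of products, no lifting theorem, and no structure or convergence theorem for formal Fourier–Jacobi series.

## 0. Introduction

This paper concerns the Kac–Moody algebras with the generalized Cartan matrices

$$
A_{1,0}=\begin{pmatrix}2&0&-1\\0&2&-2\\-1&-2&2\end{pmatrix},\quad
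A_{1,I}=\begin{pmatrix}2&-2&-1\\-2&2&-1\\-1&-1&2\end{pmatrix},\quad
A_{1,II}=\begin{pmatrix}2&-2&-2\\-2&2&-2\\-2&-2&2\end{pmatrix}.
$$

Feingold and Frenkel [FF] related the first of them to Siegel modular forms. Gritsenko and Nikulin [GN2, Theorems 1.5 and 3.1] showed that the three algebras have the automorphic corrections

$$
\Delta_{35}(Z),\qquad \widetilde\Delta_{30}(Z)=\Delta_{35}(Z)/\Delta_5(2Z),\qquad \Delta_5(2Z),
$$

and found all root multiplicities by expanding these forms as products. Here $\Delta_5$ is the product of the even theta constants and $\Delta_{35}$ is Igusa's form of weight 35 [Ig], both suitably normalized.

The difficulty is to pass from a product, which converges only near infinity, to a modular form. In [GN2] the product for $\Delta_{35}$ is derived from that for $\Delta_5$, which was proved in [GN1] by Borcherds' method of analytic continuation [B1]. Both products also follow from the general lifting theorems [GN3, Theorem 2.1] and [B2, Theorem 13.3], which rest on that method or on a regularized theta integral. A third route is to apply Aoki's theorem [A] that every symmetric formal Fourier–Jacobi series is a Siegel modular form. Its proof bounds the dimensions in all weights and matches them with the dimensions of Igusa's ring. See [BR], [P], [AIP] for other proofs and extensions.

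We observe that this passage can be omitted. The modular forms are already given, so a uniqueness statement suffices. For a series of weight 10 or 35 whose first Fourier–Jacobi coefficient has index $m$, uniqueness comes down to the inequalities

$$
12m\le 10+2m,\qquad 12(m+1)\le 35+(2m-3). \tag{0.1}
$$

This proves both product formulae at once (Sect. 1). The product for $\Delta_5$ converges on the whole fundamental domain, so it displays the divisor of $\Delta_5$. A single count then shows that $\Delta_{35}$ exists and that $\widetilde\Delta_{30}$ is holomorphic, without the theory of Humbert surfaces (Sect. 2). The automorphic corrections follow in Sect. 3. Two routine verifications are written out in Appendices A and B. The results of [GN2] on other discriminants and on K3 surfaces are not considered.

The closest earlier work is [A]. Our Lemma 1.2 is the first step of Aoki's estimate, which uses the Taylor expansions of Eichler and Zagier [EZ]. We recall that Aoki has also discussed formal series in connection with Borcherds products, and we claim no priority for that general idea. The exponential formula (1.5) comes from [B1] and [GN1]. The Hecke product of Sect. 2 and the argument of Sect. 3 come from [GN2]. Our contribution is to reduce the whole theorem to these elementary steps.

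## 1. Series of Jacobi forms and the infinite product expansions of $\Delta_5$ and $\Delta_{35}$

Let $\Gamma=Sp_4(\mathbb Z)$, and let $Z=\begin{pmatrix}z_1&z_2\\z_2&z_3\end{pmatrix}=X+iY$ lie in the Siegel upper half-plane $\mathbb H_2$. Put $q=e^{2\pi iz_1}$, $r=e^{2\pi iz_2}$, $s=e^{2\pi iz_3}$. We also write $(\tau,z)$ for $(z_1,z_2)$.

By a *Jacobi function* of weight $k$ and index $m$ we mean a holomorphic function $\phi$ on $\mathbb H_1\times\mathbb C$ such that

$$
\phi\Big(\frac{a\tau+b}{c\tau+d},\frac z{c\tau+d}\Big)=(c\tau+d)^k e^{2\pi i m cz^2/(c\tau+d)}\phi(\tau,z),\qquad
\phi(\tau,z+\lambda\tau+\mu)=q^{-m\lambda^2}r^{-2m\lambda}\phi(\tau,z)
$$

for $\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL_2(\mathbb Z)$ and $\lambda,\mu\in\mathbb Z$. No condition at infinity is imposed. We use the following classical facts.

**(a)** If $\phi(\tau,\cdot)$ is not identically zero, it has $2m$ zeros modulo $\mathbb Z\tau+\mathbb Z$ [EZ, Theorem 1.2].

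**(b)** If $\phi$ has weight 0 and index 1, then $\phi=\sum g(4n-l^2)q^nr^l$ for some function $g$, and

$$
\phi|V_m=\frac1m\sum_{uv=m}\ \sum_{j\bmod v}\phi\Big(\frac{u\tau+j}{v},uz\Big)
=\sum_{uv=m}\frac1u\sum_{n,l}g(4nv-l^2)\,q^{un}r^{ul} \tag{1.1}
$$

has weight 0 and index $m$ [EZ, §§2, 4]. Both statements depend only on the transformation laws.

**(c)** There is a Jacobi function of weight 0 and index 1 with integral coefficients

$$
\phi_{0,1}=\sum f(4n-l^2)q^nr^l=(r^{-1}+10+r)+O(q)
$$

[EZ, §9]. We set $f(x)=0$ if $x$ is not of the form $4n-l^2$.

**(d)** The quotient of the odd Jacobi theta function by $\eta^3$ is

$$
\xi(\tau,z)=(r^{1/2}-r^{-1/2})\prod_{n\ge1}\frac{(1-q^nr)(1-q^nr^{-1})}{(1-q^n)^2}.
$$

By the theta transformation formula, $\xi(\tau,z)^2$ is a Jacobi function of weight $-2$ and index 1, and $\xi(\tau,2z)$ is one of weight $-1$ and index 2. We put $\Delta_{12}=\eta^{24}$.

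**(e)** Let $\Delta_5$ be $2^{-6}$ times the product of the ten even theta constants of genus 2. Its square is a modular form of weight 10 for $\Gamma$ ([Ig], [Fr]). The lowest terms of the ten factors in $q$ and $s$ are $1$ (four times), $2q^{1/8}$ and $2s^{1/8}$ (twice each), and $2(qs)^{1/8}(r^{1/4}\pm r^{-1/4})$. Thus $\Delta_5$ begins with $(qs)^{1/2}(r^{1/2}-r^{-1/2})$.

For $N\equiv0,3\pmod 4$ define, with the Kronecker symbol,

$$
f_2(N)=8f(4N)+2\Big(\Big(\frac{-N}{2}\Big)-1\Big)f(N)+f(N/4).
$$

The only non-zero values of $f$ and $f_2$ with $N\le0$ are

$$
f(-1)=1,\quad f(0)=10,\qquad f_2(-4)=1,\quad f_2(0)=70. \tag{1.2}
$$

Let $\Lambda$ be the lattice of matrices $T=[n,l,m]=\begin{pmatrix}n&l/2\\l/2&m\end{pmatrix}$ with $n,l,m\in\mathbb Z$. Put $D(T)=4nm-l^2$ and $e^T=q^nr^ls^m$. We write $T\succ0$ if the first non-zero number among $m,\,n,\,-l$ is positive. This defines a total order compatible with addition. Consider the products

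$$
P_5=(qrs)^{1/2}\prod_{T\succ0}(1-e^T)^{f(D(T))},\qquad
P_{35}=q^3rs^2\prod_{T\succ0}(1-e^T)^{f_2(D(T))}. \tag{1.3}
$$

By (1.2), $P_5$ has no factor with $n<0$, and the only such factor of $P_{35}$ is $1-q^{-1}s$. Hence

$$
P_{35}=q^2rs^2(q-s)\prod_{T\succ0,\ n\ge0}(1-q^nr^ls^m)^{f_2(4nm-l^2)}, \tag{1.4}
$$

which is the product of [GN2, Theorem 1.5].

**Theorem 1.1.** *The products $P_5$ and $P_{35}$ converge absolutely for $\det Y>1/4$ and $\det Y>1$ respectively, and have integral Fourier coefficients. In these domains $\Delta_5=P_5$, and every modular form of weight 35 for $\Gamma$ is a constant multiple of $P_{35}$.*

**Definition.** Let $\mathcal F_k$ be the space of formal series $\sum_{m\ge1}\phi_ms^m$ in which

$$
\phi_m=\sum_{n\ge1,\ l\in\mathbb Z}c(n,l,m)\,q^nr^l
$$

is a Jacobi function of weight $k$ and index $m$, and $c(n,l,m)=(-1)^kc(m,l,n)$.

A modular form of weight $k$ for $\Gamma$ is multiplied by $(-1)^k$ when $z_1$ and $z_3$ are exchanged. Its Fourier–Jacobi expansion therefore lies in $\mathcal F_k$ as soon as the coefficient of $s^0$ vanishes. This is so for $\Delta_5^2$ by (e). It is so for every form of weight 35, since that coefficient is an elliptic modular form of odd weight.

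**Lemma 1.2** (cf. [A]). *The spaces $\mathcal F_{10}$ and $\mathcal F_{35}$ have dimension at most one.*

*Proof.* Let $\phi_m$ be the first non-zero coefficient of a non-zero element of $\mathcal F_k$. By the symmetry, $c(n,l,m)=0$ for $n<m$, and also for $n=m$ if $k$ is odd. Write

$$
\phi_m(\tau,z)=u(\tau)z^\nu+O(z^{\nu+1}),\qquad u\ne0.
$$

The first transformation law shows that $u$ is a modular form of weight $k+\nu$ for $SL_2(\mathbb Z)$. Its order at infinity is at least $m$, and at least $m+1$ for odd $k$. By the valence formula this order is at most $(k+\nu)/12$.

By (a) we have $\nu\le2m$. For odd $k$, the function $\phi_m$ is odd in $z$. At a half-period $z=(\lambda\tau+\mu)/2$ the second law gives $\phi_m(\tau,z)=\phi_m(\tau,-z)$. So in this case $\phi_m$ also vanishes at the three non-zero half-periods, and $\nu\le2m-3$. This proves (0.1).

For $k=10$ these inequalities force $m=1$ and $\nu=2$, so $u\in\mathbb C\Delta_{12}$. For $k=35$ they force $m=2$ and $\nu=1$. Then $u$ has weight 36 and order at least 3, so $u\in\mathbb C\Delta_{12}^3$. Thus the coefficient of $z^2s$, respectively $zs^2$, defines an injective linear map from $\mathcal F_k$ to a one-dimensional space. ∎

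*Proof of Theorem 1.1.* By Lemma B.1 the products converge as stated and may be multiplied out and rearranged. Their coefficients are integers because their exponents are. We show that $P_5^2\in\mathcal F_{10}$ and $P_{35}\in\mathcal F_{35}$.

Let $(P,k,g)$ be $(P_5^2,10,2f)$ or $(P_{35},35,f_2)$. The series $\phi=\sum g(4n-l^2)q^nr^l$ is a Jacobi function of weight 0 and index 1, by (c) or by Lemma A.1. By (1.2), the initial monomial and the factors with $m=0$ multiply to

$$
\omega s^h=\Delta_{12}(\tau)\,\xi(\tau,z)^2\,s\qquad\text{or}\qquad
\omega s^h=\Delta_{12}(\tau)^3\,\xi(\tau,2z)\,s^2 .
$$

By (d), $\omega$ has weight $k$ and index $h$. Fix $(\tau,z)$, take $|s|$ small, and expand the logarithms of the other factors. Comparison with (1.1) gives

$$
P=\omega s^h\exp\Big(-\sum_{u,v\ge1}\frac1u\sum_{n,l}g(4nv-l^2)\,q^{un}r^{ul}s^{uv}\Big)
=\omega s^h\exp\Big(-\sum_{m\ge1}(\phi|V_m)\,s^m\Big). \tag{1.5}
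$$

Weights and indices add under multiplication. Hence the coefficient of $s^m$ in $P$ is a Jacobi function of weight $k$ and index $m$.

The set $\{T\succ0,\ n\ge0\}$ is stable under the exchange of $n$ and $m$. So (1.3) and (1.4) show that $P_5^2$ is symmetric and $P_{35}$ is antisymmetric in $q$ and $s$, and that both contain only positive powers of $q$ and $s$. Thus $P\in\mathcal F_k$.

By Lemma 1.2, $P$ spans $\mathcal F_k$. This proves the assertion in weight 35 and shows that $\Delta_5$ is a constant multiple of $P_5$. The constant is 1 by (e). ∎

## 2. The divisor of $\Delta_5$ and the modular forms $\Delta_{35}$ and $\widetilde\Delta_{30}$

Theorem 1.1 already applies to Igusa's form. In this section we identify the product with the quotient by which $\Delta_{35}$ is defined in [GN2], so that Igusa's existence theorem is not needed either. We first recover a classical fact. Let $\mathcal H=\{z_2=0\}\subset\mathbb H_2$.

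**Corollary 2.1.** *The divisor of $\Delta_5$ consists of the surfaces $\gamma\mathcal H$, $\gamma\in\Gamma$, each with multiplicity one.*

*Proof.* The divisor is $\Gamma$-invariant. Every orbit meets Siegel's fundamental domain, where $\sqrt3/2\le y_1\le y_3$ and $2|y_2|\le y_1$ for $y_j=\operatorname{Im}z_j$ [Fr, Kap. I]. There $\det Y\ge9/16$, so it suffices to look at the domain $\det Y>1/4$, in which $\Delta_5=P_5$.

A factor of $P_5$ with $D(T)\ge0$ has $|e^T|<1$ and does not vanish. The other factors have $D(T)=-1$ and exponent 1. They have simple zeros on the pairwise distinct hyperplanes $\operatorname{tr}(TZ)=j$, $j\in\mathbb Z$, and $\mathcal H$ is one of these. An integral binary quadratic form of discriminant 1 is $GL_2(\mathbb Z)$-equivalent to $xy$, so all these hyperplanes are translates of $\mathcal H$. ∎

The standard representatives $M$ of the fifteen cosets in $\Gamma\backslash\Gamma\operatorname{diag}(1,1,2,2)\Gamma$ send $Z$ to the points $(w_1,w_2,w_3)$ equal to

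$$
\begin{gathered}
(2z_1,2z_2,2z_3),\qquad \big(\tfrac{z_1+a}2,\tfrac{z_2+b}2,\tfrac{z_3+c}2\big),\qquad \big(\tfrac{z_1+a}2,z_2,2z_3\big),\\
\big(2z_1,z_2,\tfrac{z_3+a}2\big),\qquad \big(2z_1,z_2-z_1,\tfrac{z_1-2z_2+z_3+a}2\big),
\end{gathered} \tag{2.1}
$$

where $a,b,c\in\{0,1\}$. Following [GN2], let $\chi_{75}(Z)$ be the product of the values of $\Delta_5$ at these points. Put

$$
\Delta_{35}=i\,\chi_{75}/\Delta_5^8,\qquad \widetilde\Delta_{30}(Z)=\Delta_{35}(Z)/\Delta_5(2Z).
$$

**Theorem 2.2.** *The function $\Delta_{35}$ is a holomorphic modular form of weight 35 for $\Gamma$, and it equals $P_{35}$ for $\det Y>1$. The function $\widetilde\Delta_{30}$ is a holomorphic modular form of weight 30 for $\Gamma_0(2)$, with a character of order at most two.*

*Proof.* The fifteen factors of $\chi_{75}$ are constant multiples of the functions $\Delta_5|_5M$, which $\Gamma$ permutes up to sign. Nine of them vanish on $\mathcal H$, namely those for which $w_2$ is a multiple of $z_2$. Hence at least nine vanish on each $\gamma\mathcal H$. By Corollary 2.1, the product of any fourteen is divisible by $\Delta_5^8$. So both $\Delta_{35}$ and $\widetilde\Delta_{30}$ are holomorphic on $\mathbb H_2$. Moreover $\chi_{75}$ has weight 75 with some character $\varepsilon:\Gamma\to\{\pm1\}$.

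Each substitution (2.1) takes a monomial $e^T$ with $T\succ0$ and $D(T)\ge-1$ to a multiple of some $e^{T'}$ with $T'$ rational and $T'\succ0$. Only the last substitution with $m=0$ needs a check. There $|l|\le1$, and $T'=[2n-l,l,0]$ has $2n-l>0$. By (1.3), the lowest term of $\chi_{75}$ is therefore

$$
\prod_{w}\exp\big(\pi i(w_1+w_2+w_3)\big)=\exp\big(\pi i(14z_1+10z_2+12z_3+\tfrac{15}2)\big)=-i\,q^7r^5s^6 .
$$

Its exponents are integers, so $\varepsilon$ is trivial on translations. These and their conjugates generate $\Gamma$, so $\varepsilon=1$. By the Koecher principle $\Delta_{35}$ is a modular form of weight 35, and by Theorem 1.1 it is a multiple of $P_{35}$. Comparing lowest terms in $\Delta_{35}\Delta_5^8=i\chi_{75}$ gives $\Delta_{35}=P_{35}$.

Finally, $\Delta_5(2Z)$ transforms with weight 5 under $\Gamma_0(2)$ up to sign. This gives the transformation law of $\widetilde\Delta_{30}$. ∎

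*Remark.* The constant $i$ serves only to make the coefficient of $q^3rs^2$ equal to 1. The corresponding root of unity is printed in [GN2] as $\exp(\pi i/4)$.

## 3. Automorphic correction of the algebras $\mathfrak g(A_{1,0})$, $\mathfrak g(A_{1,I})$ and $\mathfrak g(A_{1,II})$

Give $\Lambda\otimes\mathbb R$ the bilinear form $(T,T')=\frac12ll'-nm'-n'm$ of signature $(2,1)$, so that $(T,T)=-D(T)/2$. In the notation of [GN2], $[n,l,m]=nf_2-\frac l2f_3+mf_{-2}$ and $\Lambda=M_{1,0}^*$.

The table lists simple roots $\delta_j$ with Gram matrix $A$, the Weyl vector $\rho$ with $(\rho,\delta_j)=-1$, the lattice $M$ spanned by the $\delta_j$, and the chamber $C=\{T:(T,\delta_j)\le0 \text{ for all } j\}$.

| $A$ | $\delta_1,\ \delta_2,\ \delta_3$ | $\rho$ | $M$ | $C$ | $\Phi$ |
|---|---|---|---|---|---|
| $A_{1,0}$ | $[-1,0,1],\ [0,-2,0],\ [1,2,0]$ | $[3,1,2]$ | $l$ even | $0\le l\le m\le n$ | $\Delta_{35}(Z)$ |
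| $A_{1,I}$ | $[1,-2,0],\ [1,2,0],\ [-1,0,1]$ | $[2,0,1]$ | $l\equiv2n+2m \bmod 4$ | $\lvert l\rvert\le m\le n$ | $\widetilde\Delta_{30}(Z)$ |
| $A_{1,II}$ | $[2,2,0],\ [0,2,2],\ [0,-2,0]$ | $[1,1,1]$ | $2\Lambda$ | $0\le l\le2\min(n,m)$ | $\Delta_5(2Z)$ |

In each case $\Lambda\subset M^*$. The Weyl group $W$ is generated by the reflections $\sigma_j(T)=T-(T,\delta_j)\delta_j$. It preserves $\Lambda$ and the cone of positive semidefinite matrices. Let $R_+^{\rm re}$ be the set of positive real roots of $\mathfrak g(A)$, and let $R_+^{\rm im}$ be the set of non-zero positive semidefinite elements of $\Lambda$.

The matrices $A$ are symmetric and of hyperbolic type. We use three standard facts from [K]:

- The real roots are the vectors of square 2 in $M$ (Proposition 5.10).
- The reflection $\sigma_j$ permutes $R_+^{\rm re}\setminus\{\delta_j\}$ (Lemma 3.7).
- The images of the interior of $C$ under distinct elements of $W$ are disjoint (Proposition 3.12).

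As in [GN2, §3], an *automorphic correction* of $\mathfrak g(A)$ is a holomorphic modular form, for a subgroup of finite index, whose Fourier expansion has the shape

$$
\Phi=\sum_{w\in W}\det(w)\Big(e^{w\rho}-\sum_{0\ne a\in M^*\cap C}\mu(a)\,e^{w(\rho+a)}\Big),\qquad\mu(a)\in\mathbb Z. \tag{3.1}
$$

Such a series defines a generalized Kac–Moody superalgebra containing $\mathfrak g(A)$ with denominator function $\Phi$, and the exponents of the product for $\Phi$ are its root multiplicities [GN1]. For $\alpha\in\Lambda$ put

$$
\operatorname{mult}_0\alpha=f_2(D(\alpha)),\qquad
\operatorname{mult}_{II}\alpha=\begin{cases}f(D(\alpha)/4),&\alpha\in2\Lambda,\\0,&\alpha\notin2\Lambda,\end{cases}\qquad
\operatorname{mult}_I=\operatorname{mult}_0-\operatorname{mult}_{II}. \tag{3.2}
$$

**Theorem 3.1.** *The forms $\Delta_{35}(Z)$, $\widetilde\Delta_{30}(Z)$ and $\Delta_5(2Z)$ are automorphic corrections of $\mathfrak g(A_{1,0})$, $\mathfrak g(A_{1,I})$ and $\mathfrak g(A_{1,II})$ respectively. In each case, with the multiplicities (3.2) and for $\det Y>1$,*

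$$
\Phi=e^\rho\prod_{\alpha\in R_+^{\rm re}\cup R_+^{\rm im}}(1-e^\alpha)^{\operatorname{mult}\alpha}, \tag{3.3}
$$

*and every real root has multiplicity 1.*

*Proof.* Theorems 1.1 and 2.2 show that $\Phi$ is a holomorphic modular form, and give (3.3) with the product taken over all $\alpha\succ0$. The $\alpha\succ0$ with $(\alpha,\alpha)\le0$ make up $R_+^{\rm im}$.

If $(\alpha,\alpha)>0$, then by (1.2) the exponent vanishes unless $(\alpha,\alpha)=2$, that is, $(l/2)^2-nm=1$. In that case $(n,l/2,m)$ is congruent modulo 2 to

$$
(0,1,0),\quad(1,1,0),\quad(0,1,1)\quad\text{or}\quad(1,0,1).
$$

All four classes lie in the root lattice of $A_{1,0}$. Only the first lies in that of $A_{1,II}$, and only the last three lie in that of $A_{1,I}$. So in each case the exponent is 1 if $\alpha$ is a real root, and 0 otherwise. Since all $\delta_j\succ0$, a real root is positive exactly when $\alpha\succ0$. This proves (3.3).

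Write $\Phi=\sum_{T\in\Lambda}c(T)e^T$, where $c(T)\in\mathbb Z$. The reflection $\sigma_j$ changes the sign of $e^\rho(1-e^{\delta_j})=e^\rho-e^{\sigma_j\rho}$. It permutes the other factors of (3.3), because (3.2) is $W$-invariant. Hence

$$
c(wT)=\det(w)\,c(T),\qquad w\in W. \tag{3.4}
$$

The height $\operatorname{ht}T=-(T,\rho)$ takes values in $\frac12\mathbb Z$. It is positive on $R_+^{\rm re}$, and also on $R_+^{\rm im}$ since the matrix $\rho$ is positive definite. So $c(\rho)=1$, and the height is bounded below on the support of $c$.

In any $W$-orbit in the support, choose $T$ of least height. Since $\operatorname{ht}(\sigma_jT)=\operatorname{ht}T-(T,\delta_j)$, we have $(T,\delta_j)\le0$. Equality is excluded by (3.4). Thus $(T,\delta_j)\le-1$ for all $j$, which means that $T=\rho+a$ with $a\in\Lambda\cap C$. All such points $\rho+a$ are interior to $C$, so their images $w(\rho+a)$ are pairwise distinct. Summing (3.4) over the orbits gives (3.1), with $\mu(a)=-c(\rho+a)$ for $a\in\Lambda$ and $\mu(a)=0$ otherwise. ∎

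## Appendix A. The exponents $f_2(N)$ as coefficients of a Jacobi function

The definition of $f_2$ expresses the action of the Hecke–Jacobi operator at 2 [EZ, §4]. Since the result has a pole at infinity, we check directly what we need.

**Lemma A.1.** *The series $\sum f_2(4n-l^2)q^nr^l$ is a Jacobi function of weight 0 and index 1.*

*Proof.* Put $\theta(\tau,z)=(\phi_{0,1}|V_4)(\tau,z/2)$. By (b), it satisfies the laws of weight 0 and index 1 for $SL_2(\mathbb Z)$ and for even $\lambda,\mu$. Since $SL_2(\mathbb Z)$ permutes the classes of $\mathbb Z^2/2\mathbb Z^2$, the sum

$$
\Theta=2\sum_{\lambda,\mu\in\{0,1\}}q^{\lambda^2}r^{2\lambda}\,\theta(\tau,z+\lambda\tau+\mu)
$$

is a Jacobi function of weight 0 and index 1. The sum over $\mu$ removes the non-integral powers of $r$. By (1.1), the coefficient of $q^nr^l$ in $\Theta$ is $b(n,l)+b(n-l+1,l-2)$, where

$$
b(n,l)=4f(4N)+2\cdot\mathbf 1_{2\mid n}\,f(N)+\mathbf 1_{4\mid n,\ 2\mid l}\,f(N/4),\qquad N=4n-l^2 .
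$$

This coefficient depends only on $N$, so it suffices to take $l=0$ and $l=1$.

For $l=0$ it equals $8f(4N)+2f(N)+f(N/4)$, because $f(n)=0$ unless $4\mid n$ or $4\mid n+1$. For $l=1$ it equals $8f(4N)+4\cdot\mathbf 1_{2\mid n}f(N)$, and $n$ is even exactly when $-N\equiv1\pmod 8$. In both cases it is $f_2(N)+4f(N)$. The series of the lemma is therefore $\Theta-4\phi_{0,1}$. ∎

## Appendix B. Convergence of the products

**Lemma B.1.** *Let $(g,\kappa)$ be $(f,1)$ or $(f_2,2)$. The series $\sum_{T\succ0}|g(D(T))\,e^T|$ converges locally uniformly for $\det Y>\kappa^2/4$. In this domain the corresponding product (1.3) is holomorphic, vanishes only where a factor vanishes, and multiplies out to an absolutely convergent Fourier series.*

*Proof.* We use Hecke's standard estimate. Put $y=\operatorname{Im}\tau$ and $v=\operatorname{Im}z$. The function $|\phi_{0,1}|e^{-2\pi v^2/y}$ is invariant under the Jacobi group. With $N=4n-l^2\ge-1$, it is at most

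$$
\sum_{n,l}|f(N)|\,e^{-\pi Ny/2}\,e^{-2\pi y(l/2+v/y)^2},
$$

which is $O(e^{\pi y/2})$ for $y\ge\sqrt3/2$, uniformly in $v$.

If $y\le1$, every point equivalent to $\tau$ has imaginary part at most $1/y$. Moving $\tau$ into the fundamental domain gives $\phi_{0,1}(\tau,z)=O(e^{\pi/(2y)})$ for real $z$. The integral formula for the coefficient of $q^nr^l$, with $l\in\{0,1\}$, now gives

$$
f(N)=O\big(e^{\pi/(2y)+\pi Ny/2}\big).
$$

Taking $y=N^{-1/2}$ we get $f(N)=O(e^{\pi\sqrt N})$. Hence $g(N)=O(e^{\pi\kappa\sqrt N})$ in both cases.

If $T\succ0$ and $D(T)\ge0$, then $T$ is positive semidefinite. The inequality of the arithmetic and geometric means gives $\sqrt{D(T)\det Y}\le\operatorname{tr}(TY)$, so

$$
|g(D(T))\,e^T|=O\big(e^{-\epsilon\operatorname{tr}(TY)}\big),\qquad \epsilon=2\pi-\pi\kappa/\sqrt{\det Y}>0 .
$$

For every $\epsilon>0$, the sum of $e^{-\epsilon\operatorname{tr}(TY)}$ over positive semidefinite $T\in\Lambda$ converges locally uniformly, since only $O(t^2)$ such matrices have trace $t\ge1$.

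The remaining non-zero terms have exponent 1, $\operatorname{tr}T\ge0$ and $\det T\ge-1$, by (1.2). For them $T+[1,0,1]$ is positive semidefinite, so their sum converges for the same reason.

The last assertions follow by majorizing the factors with $D(T)\ge0$ by $(1-|e^T|)^{-|g(D(T))|}$, and the other factors by $1+|e^T|$. ∎
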